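# Optimal learning of quantum states from single measurement outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A state of $n$ qubits can be "probably approximately" learned from a number of measurements linear in $n$, and this scaling has been observed in photonic experiments. The full cost of the task has remained open, because the known upper and lower bounds differ polynomially in the error parameters. Here we determine it up to a universal constant. When each randomly drawn two-outcome measurement is performed once, predicting all but a fraction $\varepsilon$ of the measurements to accuracy $\gamma$, with confidence $1-\delta$, takes
$$\Theta\left(\frac{n\min\{n,\log(1/\varepsilon)\}}{\gamma^4\varepsilon}+\frac{\log(1/\delta)}{\gamma^2\varepsilon}\right)$$
copies, provided $n\ge 8\log_2(1/\gamma)$. The upper bound holds for every $n$, has an explicit constant, and improves the best previous dependence on $\varepsilon$ almost quadratically. We prove that the usual least-squares fit cannot attain it. Under a planted clique conjecture, neither can any algorithm that runs in time polynomial in $2^n$ and $1/\varepsilon$.

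---

A density matrix on $n$ qubits has $4^n-1$ free parameters, and reconstructing it takes a number of copies of the same order [1]. An experimenter rarely needs the whole matrix. It is often enough to predict the statistics of the measurements that are likely to be performed.

Computational learning theory makes this weaker goal precise. In Valiant's Probably Approximately Correct (PAC) model [2], extended to random outcomes by Kearns and Schapire [3], a learner is trained and tested on inputs from the same unknown distribution. Aaronson [4] showed that quantum states are learnable in this sense from $O(n)$ examples. Rocchetto *et al.* [5] then observed the linear law on photonic GHZ states of up to six qubits. They also stressed that the constant in the theorem, which is left unspecified, matters in the laboratory.

The dependence on $n$ is only part of the cost. The theorem tested in Ref. [5] requires a number of copies growing as $\gamma^{-8}\varepsilon^{-4}$, where $\gamma$ is the accuracy and $\varepsilon$ is the fraction of measurements on which the prediction may fail. Online learning [6] later reduced this to $\gamma^{-4}\varepsilon^{-2}$, which is still a factor $1/\varepsilon$ above the known lower bound.

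Here we close the gap by improving both sides. We give a new learner with an explicit constant and prove a matching lower bound. We also show why the earlier learners could not reach the optimum. All of our results are theoretical.

## Quantum learnability theory

Write $d=2^n$. We identify a two-outcome measurement with a $d\times d$ matrix $0\preceq E\preceq I$, and denote its acceptance probability on a state $\rho$ by $F_\rho(E)=\mathrm{Tr}(E\rho)$. An *example* is a pair $(E,b)$, where $E$ is drawn from an unknown distribution $\mathcal D$ and the bit $b$ equals $1$ with probability $F_\rho(E)$. Each example consumes one copy of $\rho$. A hypothesis state $\sigma$ is *good* if
$$\Pr_{E\sim\mathcal D}\big[\,|F_\sigma(E)-F_\rho(E)|>\gamma\,\big]\le\varepsilon. \tag{1}$$
The sample complexity $m^*$ is the least number of independent examples from which some learner finds a good hypothesis with probability at least $1-\delta$, for every $\rho$ and $\mathcal D$.

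This is the setting of Theorem 1 of Ref. [5], which is Theorem 1.3 of Ref. [4]. There the learner minimises
$$f(\sigma)=\sum_{i=1}^m\big(F_\sigma(E_i)-b_i\big)^2 \tag{2}$$
over all states. The best upper bound we know of follows from Remark 2 of Ref. [6], where an online learner fed with single outcomes has expected total squared error $O(\sqrt{mn})$. Averaging its hypotheses and applying Markov's inequality gives $m=O(n/\gamma^4\varepsilon^2)$ at constant $\delta$. In the other direction, the appendix of Ref. [4] gives a lower bound of order $n/\gamma^4\varepsilon$, in line with Simon's general bound for probabilistic concepts [7].

Our main result, stated in full as Theorem 1 in Methods, is that a good hypothesis can be found whenever
$$m\ge\frac{K}{\gamma^2\varepsilon}\left(\frac{n\Lambda}{\gamma^2}+\ln\frac2\delta\right),\qquad \Lambda=\min\left\{\ln\frac{90}{\varepsilon},\,12n\right\},\qquad K=1700. \tag{3}$$
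For $n\ge8\log_2(1/\gamma)$, only the value of $K$ can be improved. Table I compares the bounds.

| Source | Copies at constant $\delta$ |
|---|---|
| Upper bound of Refs. [4, 5] | $O\big(n\gamma^{-8}\varepsilon^{-4}\log^2(1/\gamma\varepsilon)\big)$ |
| Upper bound from Ref. [6] | $O\big(n\gamma^{-4}\varepsilon^{-2}\big)$ |
| Lower bound of Ref. [4] | $\Omega\big(n\gamma^{-4}\varepsilon^{-1}\big)$ |
| This work | $\Theta\big(n\gamma^{-4}\varepsilon^{-1}\min\{n,\log(1/\varepsilon)\}\big)$ |

**Table I. Sample complexity of learning from single outcomes.**

It matters that each measurement is performed only once. If every $E_i$ can be repeated until $F_\rho(E_i)$ is known to within a fraction of $\gamma$, a nearly linear dependence on $1/\varepsilon$ already follows from Theorem 1.2 of Ref. [4]. A single bit does not tell the learner whether its current prediction is wrong, and this is the difficulty we have to overcome.

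## Learning setup

The learner first builds a finite list of candidate states and then selects one of them.

The list comes from the matrix multiplicative weights update [6, 8]. Suppose that a teacher told us, for each measurement in a random sequence, whether our prediction was much too high, much too low, or acceptable. At most $L=O(n/\gamma^2)$ corrections would ever be needed, and an accurate state would appear within $O(L/\varepsilon)$ steps. Having no teacher, we try every possible pattern of corrections. This produces $\exp(O(L\log(1/\varepsilon)))$ Gibbs states. Enumerating the mistakes of an online learner is an idea of Ben-David, Pál and Shalev-Shwartz [9], and candidate lists built from unlabelled data are used in Ref. [10].

For very small $\varepsilon$ the list can be shortened. A pilot sample lets us estimate $F_\rho(E)$ by linear regression for all but $L\cdot\mathrm{poly}(d)$ measurements of the sequence, and we can tell which ones these are, as in "knows what it knows" regression [11]. Guesses are needed only on the exceptions. This replaces $\log(1/\varepsilon)$ by $O(n)$.

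To select a candidate, we compare each pair only on the measurements where their predictions differ by more than $2\gamma/3$. Shot noise from the other measurements then plays no role. The rule is a variant of the disagreement-based regression of Amortila, Cao and Krishnamurthy [12]. Their theorem assumes a finite class containing a uniformly accurate predictor, and a class that does this for all quantum states has size doubly exponential in $n$. We show that a weaker, averaged notion of accuracy suffices, and that our list provides it.

## Demonstration of optimality

For the lower bound we build $\Theta(n/\gamma^2)$ blocks of $q$ commuting Pauli measurements. In each block one unknown measurement has a bias of order $\gamma$, and the others are exactly unbiased. A good hypothesis must locate most of the biased measurements, and each location carries $\ln q$ nats of information. We can take $\ln q$ of order $\min\{n,\log(1/\varepsilon)\}$, which matches Eq. (3). A logarithm of similar origin appears in classification with bounded noise [13].

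At fixed error parameters the cost is therefore linear in $n$, as observed in Ref. [5]. Once $\varepsilon$ is exponentially small in $n$, however, the coefficient of $1/\varepsilon$ is quadratic in $n$. The hard measurements commute, so in this model quantum states are, up to a constant, as hard to learn as probability distributions on $n$ bits.

A change of learner is necessary. Theorem 2 gives an instance on which every minimiser of Eq. (2) fails until $m$ is of order $n/\gamma^4\varepsilon^2$, when $n$ is large compared with $\log(1/\gamma\varepsilon)$. The fit gains more by following the shot noise of common measurements than it loses by mispredicting a rare one.

Our learner runs in time $\mathrm{poly}(m)\,d^{O(\Lambda/\gamma^2)}$. This is polynomial in $d$ at fixed error parameters, but the exponent grows as $\varepsilon$ decreases. Theorem 3 shows that some such growth is unavoidable if the bipartite planted clique conjecture [14] holds. The reduction follows the approach of Berthet and Rigollet [15]. A similar gap between $1/\varepsilon$ and $1/\varepsilon^2$ is known for statistical-query learning of noisy halfspaces [16].

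## Discussion

We have determined the number of copies needed to PAC-learn a quantum state from single outcomes, simultaneously in all four parameters, for $n\ge8\log_2(1/\gamma)$. Some restriction on $\gamma$ is needed. Applying Lemma 4 below to a trace-distance net of all states gives a cost $O(\gamma^{-2}\log(1/\gamma))$ when the other parameters are fixed. The crossover to this tomographic regime remains open.

We have not optimised $K$. It bounds the number of copies for the worst state and distribution, so it should not be compared with the slope fitted in Ref. [5], which counts measurement settings for one family of states. For experiments, a useful feature is that the bound with $\Lambda=\ln(90/\varepsilon)$ survives arbitrary systematic errors of size $\gamma/24$, however small $\varepsilon$ is.

Recent dimension-free bounds for shadow tomography [17, 18] concern a different task, in which the learner chooses joint measurements on many copies. The device-independent PAC model of Ref. [19] is closer to ours, but its examples contain outcome probabilities. It would be interesting to extend our learner to that model.

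## Methods

### The learning theorem

**Theorem 1.** *Let $n\ge1$, $0<\gamma\le1/2$ and $\varepsilon,\delta\in(0,1)$.*

*(a) If $m$ satisfies Eq. (3), then for every $\rho$ and $\mathcal D$, Algorithm 1 outputs a good state with probability at least $1-\delta$.*

*(b) Suppose instead that $\Pr[b=1\mid E]=p(E)$ for an unknown function $p$ with $|p-F_\rho|\le\gamma/24$. The same conclusion holds with $\Lambda=\ln(90/\varepsilon)$.*

*(c) Let $\gamma\le1/10$, $\varepsilon\le1/16$, $\delta\le1/8$ and $n\ge8\log_2(1/\gamma)$. Every learner with the guarantee in (a) must satisfy Eq. (3) with $K$ replaced by a universal positive constant. This holds even if $\rho$ is pure, $\mathcal D$ is known and supported on commuting Pauli measurements, and the hypothesis may be any function of $E$.*

**Theorem 2.** *There is a universal $c>0$ with the following property. For $\gamma\le1/2$, $\varepsilon\le c$ and $n\ge16$, there are $\rho$ and $\mathcal D$ such that, whenever*
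$$1\le m\le\min\{2^{n/8},\ cn/\gamma^4\varepsilon^2\},$$
*with probability at least $5/8$ no minimiser of Eq. (2) is good.*

The last result is conditional on the *bipartite planted clique conjecture* [14], which we use in the following form. Let $N_1,N_2\to\infty$ be polynomially related, with $k_1=o(\sqrt{N_1})$ and $k_2=o(\sqrt{N_2})$. Then no randomised polynomial-time algorithm distinguishes, with error probability tending to zero, a uniformly random $N_1\times N_2$ binary matrix from one in which a uniformly random $k_1\times k_2$ submatrix has been overwritten with ones.

**Theorem 3.** *Assume this conjecture, and fix $\gamma=1/10$, $\delta=1/8$ and $\eta\in(0,1)$. No learner running in time $\mathrm{poly}(2^n,1/\varepsilon)$ achieves the guarantee of Theorem 1(a) with $\mathrm{poly}(n)\,\varepsilon^{-2+\eta}$ examples.*

The proofs are in Appendices A–D.

### The learning distributions

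The hard distributions for Theorems 1(c) and 2 use Pauli operators whose expectations can be prescribed exactly. The construction combines the standard BCH sample space [20] with the fourth-moment method.

**Lemma 1.** *On $3\nu$ qubits there are distinct products of Pauli $Z$ operators $P_{ij}$, with $i\in[\nu]$ and $j\in[2^\nu]$, with the following property. For every real array $y$ with $\sum_jy_{ij}^2\le1/3$ for all $i$, some pure state $\tau$ satisfies $\mathrm{Tr}(P_{ij}\tau)=y_{ij}$ for all $i,j$.*

*Proof.* Identify $j$ with an element of the field $\mathbb F_{2^\nu}$, and $(j,j^3)$ with a string of $2\nu$ bits. For uniform $z\in\mathbb F_2^{2\nu}$, the characters $\chi_j(z)=(-1)^{z\cdot(j,j^3)}$ are orthonormal.

The mean of $\chi_a\chi_b\chi_c\chi_e$ vanishes unless $e=a+b+c$ and $a^3+b^3+c^3+e^3=0$. In characteristic two these equations give $(a+b)(b+c)(c+a)=0$, so the four indices are equal in pairs. Hence $Y=\sum_jv_j\chi_j$ has $\mathbb EY^2=\|v\|^2$ and $\mathbb EY^4\le3\|v\|^4$. Hölder's inequality gives
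$$\mathbb E|Y|\ge(\mathbb EY^2)^{3/2}(\mathbb EY^4)^{-1/2}\ge\|v\|/\sqrt3 .$$

The compact convex set $\{(\mathbb E[g\chi_j])_j:|g|\le1\}$ has support function $v\mapsto\mathbb E|Y|$, so it contains the ball of radius $1/\sqrt3$. Choose functions $g_i$ with $|g_i|\le1$ and $\mathbb E[g_i\chi_j]=y_{ij}$. Draw $z$ uniformly, and then independent signs $x_1,\dots,x_\nu$ with means $g_i(z)$. Let $\tau$ be the pure state with amplitudes $\sqrt{\Pr(z,x)}$, and let $P_{ij}$ multiply $|z,x\rangle$ by $x_i\chi_j(z)$. ∎

### Standard inequalities

We use the Golden–Thompson inequality, $\mathrm{Tr}\,e^{A+B}\le\mathrm{Tr}(e^Ae^B)$ for Hermitian $A,B$. We also use Hoeffding's lemma, $\ln\mathbb Ee^{\theta X}\le\theta\,\mathbb EX+\theta^2/8$ for $X$ confined to an interval of length one.

For probability laws $P,Q$ with relative entropy $D(P\|Q)$ and any event $A$, data processing and the Bretagnolle–Huber inequality give
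$$D(P\|Q)\ge P(A)\ln\frac1{Q(A)}-\ln2,\qquad P(A)+Q(A^c)\ge\tfrac12e^{-D(P\|Q)}. \tag{4}$$
A bit of mean $1/2+x$ has relative entropy at most $4x^2$ with respect to a fair bit.

## Appendix A: The algorithm and the upper bound on $m$

We prove parts (a) and (b) of Theorem 1 together, taking $p=F_\rho$ in case (a). Set
$$\alpha=\frac\gamma6,\qquad L=\frac{8\ln d}{9\alpha^2}=\frac{32\ln d}{\gamma^2},\qquad T=\left\lfloor\frac{15L}\varepsilon\right\rfloor,\qquad r=\left\lceil\frac{\ln(2/\delta)}{\ln d}\right\rceil .$$
Then $\alpha\le1/12$, $L\ge88$, $T\ge14.9L/\varepsilon$ and $|p-F_\rho|\le\alpha/4$. Let $R=\min\{15/\varepsilon,\,422d^6\}$ in case (a), and $R=15/\varepsilon$ in case (b). In both cases $\ln(6R)\le\Lambda$. Write $\mathrm{sgn}_a(x)$ for the sign of $x$ if $|x|>a$, and for $0$ otherwise.

Given a pilot sample $(E'_t,b'_t)_{t\le T}$, call a measurement $E$ *covered* if $E=\sum_tc_tE'_t$ for a real vector $c$ with
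$$\|c\|^2\le\kappa:=\frac{\alpha^2}{64d^3}.$$
For such $E$ put $\hat F(E)=\sum_tc_tb'_t$, using the $c$ of least norm. In case (b) no measurement is declared covered.

**Algorithm 1.**

1. Start with the list $\mathcal N=\{I/d\}$. Perform $r$ independent rounds of steps 2 and 3.
2. Draw a pilot sample of size $T$, and then $T$ further measurements $E_1,\dots,E_T$. Let $U$ be the set of $t$ for which $E_t$ is not covered. If $|U|>RL$, end the round.
3. For every *guess* $(s_t)_{t\in U}\in\{-1,0,1\}^U$ with at most $L$ nonzero entries, compute successively, for $t=1,\dots,T$,
$$H_t=3\alpha\sum_{j<t}s_jE_j,\qquad\omega_t=\frac{e^{H_t}}{\mathrm{Tr}\,e^{H_t}},\qquad s_t=\mathrm{sgn}_{7\alpha/8}\big(\hat F(E_t)-F_{\omega_t}(E_t)\big)\ \text{ if }t\notin U.$$
If at most $L$ of $s_1,\dots,s_T$ are nonzero, add $\omega_1,\dots,\omega_T$ to $\mathcal N$.
4. Draw $M=\big\lceil\frac{72}{\gamma^2\varepsilon}\big(L\Lambda+2.45\ln\frac2\delta\big)\big\rceil$ fresh examples $(E_i,b_i)$, and define
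$$W(\sigma,\sigma')=\sum_{i=1}^M\mathrm{sgn}_{4\alpha}\big(F_{\sigma'}(E_i)-F_\sigma(E_i)\big)\left(b_i-\frac{F_\sigma(E_i)+F_{\sigma'}(E_i)}2\right).$$
5. Output a state $\sigma\in\mathcal N$ that minimises $\max_{\sigma'\in\mathcal N}W(\sigma,\sigma')$.

We first analyse the pilot sample.

**Lemma 2.** *In a given round, each of the following holds with probability at least $1-1/(4d)$:*

*(i) $|\hat F(E)-F_\rho(E)|\le\alpha/8$ for every covered $E$;*

*(ii) $|U|\le RL$.*

*Proof.* Since $|U|\le T\le15L/\varepsilon$, case (b) is trivial. Consider case (a).

(i) Condition on the pilot measurements. Let $\Pi$ be the orthogonal projector of $\mathbb R^T$ onto the complement of the kernel of $c\mapsto\sum_tc_tE'_t$. Its rank is at most $d^2$. The variables $\xi_t=b'_t-F_\rho(E'_t)$ are independent and centred, with variance at most $1/4$. Thus $\mathbb E\|\Pi\xi\|^2\le d^2/4$, and $\|\Pi\xi\|^2\le d^3$ except with probability $1/(4d)$. A least-norm $c$ satisfies $\Pi c=c$, so on this event
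$$|\hat F(E)-F_\rho(E)|=|\langle c,\Pi\xi\rangle|\le\sqrt{\kappa d^3}=\alpha/8 .$$

(ii) Take any $T+1$ measurements $G_0,\dots,G_T$, form the analogous projector $\Pi$, and put $\pi_t=\Pi_{tt}$. The columns of $I-\Pi$ lie in the kernel and $\Pi^2=\Pi$, so
$$(1-\pi_t)G_t=\sum_{s\ne t}\Pi_{st}G_s,\qquad\sum_{s\ne t}\Pi_{st}^2=\pi_t(1-\pi_t).$$
Thus $G_t$ is covered by the other $T$ measurements whenever $\pi_t\le\kappa/(1+\kappa)$. Since $\sum_t\pi_t\le d^2$, this fails for at most $d^2(1+1/\kappa)\le65d^5/\alpha^2$ indices.

By exchangeability, a fresh measurement is uncovered with probability at most $65d^5/(\alpha^2(T+1))$. Hence $\mathbb E|U|\le65d^5/\alpha^2$. Markov's inequality gives $|U|\le260d^6/\alpha^2\le422d^6L$ except with probability $1/(4d)$. ∎

Now define
$$h_\sigma(E)=\max\{0,\ |F_\sigma(E)-p(E)|-\alpha\},\qquad\ell(\sigma)=\mathbb E_{E\sim\mathcal D}\,h_\sigma(E),$$
and call $\sigma$ *accurate* if $\ell(\sigma)\le\alpha\varepsilon/16$.

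**Lemma 3.** *A round contributes at most $(6R)^L$ states, counting $I/d$. With probability at least $1-1/d$, one of them is accurate.*

*Proof.* When $|U|\le RL$, the number of guesses is
$$\sum_{j\le L}\binom{|U|}j2^j\le(2R)^L(1+1/R)^{|U|}\le(2eR)^L .$$
Each retained run visits at most $L+1\le1.1^L$ distinct states, and $2.2e<6$. This proves the first claim.

For the second, fix a pilot sample satisfying Lemma 2(i), and write $u_t=F_\rho(E_t)-F_{\omega_t}(E_t)$. Consider the *ideal run*, which uses $s_t=\mathrm{sgn}_{3\alpha/4}(u_t)$ for $t\in U$ and the rule of step 3 otherwise. We define it whatever the size of $U$. In this run $\omega_t$ depends only on the pilot sample and on $E_1,\dots,E_{t-1}$. Put $X_t=h_{\omega_t}(E_t)$. We claim that
$$s_t=0\ \Rightarrow\ X_t=0,\qquad s_t\ne0\ \Rightarrow\ s_tu_t\ge\tfrac34\alpha+X_t. \tag{5}$$
The bound $|p-F_\rho|\le\alpha/4$ gives $X_t\le\max\{0,|u_t|-3\alpha/4\}$, which proves Eq. (5) for $t\in U$. If $t\notin U$, then $p=F_\rho$ and the argument of $\mathrm{sgn}_{7\alpha/8}$ is within $\alpha/8$ of $u_t$. So $s_t=0$ implies $|u_t|\le\alpha$, while $s_t\neq0$ implies $s_tu_t>3\alpha/4$. Again Eq. (5) follows.

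Let $\Phi_t=\mathrm{Tr}\,\rho(\ln\rho-\ln\omega_t)$ for $t\le T+1$. Then $\Phi_t\ge0$ and $\Phi_1\le\ln d$. Put $\theta=3\alpha s_t$. The Golden–Thompson inequality, followed by Hoeffding's lemma for the spectral distribution of $E_t$ in the state $\omega_t$, gives
$$\Phi_t-\Phi_{t+1}\ge\theta F_\rho(E_t)-\ln\mathrm{Tr}(\omega_te^{\theta E_t})\ge\theta u_t-\theta^2/8 .$$
By Eq. (5), the right-hand side is at least $9\alpha^2/8+3\alpha X_t$ when $s_t\ne0$. If $J$ is the number of nonzero $s_t$, summing over $t$ gives
$$\tfrac98\alpha^2J+3\alpha\sum_tX_t\le\ln d. \tag{6}$$
In particular $J\le L$, so the ideal run is retained whenever $|U|\le RL$.

Given the past, $X_t\in[0,1]$ has mean $\ell(\omega_t)$. Since $e^{-x}\le1-0.63x$ on $[0,1]$, successive conditioning yields
$$\mathbb E\exp\Big(0.63\sum_t\ell(\omega_t)-\sum_tX_t\Big)\le1 .$$
If no $\omega_t$ is accurate, Eq. (6) shows that the exponent is at least
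$$0.63\cdot\frac{14.9L\alpha}{16}-\frac{\ln d}{3\alpha}\ge\frac{\ln d}{6\alpha}\ge2\ln d .$$
By Markov's inequality this has probability at most $d^{-2}\le1/(2d)$. Adding the two failure probabilities of Lemma 2 completes the proof. ∎

**Lemma 4.** *If a fixed finite list $\mathcal N$ contains an accurate state, then steps 4 and 5, run with any number $M$ of examples, output a good state except with probability $|\mathcal N|\,e^{-M\alpha^2\varepsilon/2}$.*

*Proof.* Let $\omega\in\mathcal N$ be accurate, and fix $\sigma\in\mathcal N$. Let $Z$ be one summand of $W(\sigma,\omega)$, and let $A=\{E:|F_\omega(E)-F_\sigma(E)|>4\alpha\}$. Outside $A$ we have $Z=0$. For $E\in A$,
$$\mathbb E[Z\mid E]\ge2\alpha-|p(E)-F_\omega(E)|\ge\alpha-h_\omega(E).$$
For such $E$, Hoeffding's lemma and $\alpha\le1/12$ give
$$\mathbb E[e^{-4\alpha Z}\mid E]\le e^{-2\alpha^2+4\alpha h_\omega(E)}\le e^{-2\alpha^2}+e^{4\alpha h_\omega(E)}-1\le1-1.98\alpha^2+5\alpha h_\omega(E).$$
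Averaging over $E$,
$$\mathbb Ee^{-4\alpha Z}\le\exp\left(-1.98\alpha^2\,\mathcal D(A)+\tfrac5{16}\alpha^2\varepsilon\right). \tag{7}$$

Put $x=M\alpha^2\varepsilon$. For every $\sigma$, Eq. (7) and Markov's inequality give
$$\Pr[4\alpha W(\sigma,\omega)\le-x]\le e^{-11x/16}\le e^{-x/2}.$$

Suppose now that $\sigma$ is not good. The event $|F_\omega-F_\rho|>2\alpha$ implies $h_\omega>3\alpha/4$, so its probability is at most $\varepsilon/12$. The event $|F_\sigma-F_\rho|>6\alpha$ has probability above $\varepsilon$. Hence $\mathcal D(A)\ge11\varepsilon/12$, the exponent in Eq. (7) is at most $-3\alpha^2\varepsilon/2$, and
$$\Pr[4\alpha W(\sigma,\omega)\le x]\le e^{-x/2}.$$

Except with probability $|\mathcal N|e^{-x/2}$, therefore, $4\alpha W(\sigma,\omega)$ exceeds $-x$ for every good $\sigma$ and exceeds $x$ for every other $\sigma$. Since $W$ is antisymmetric, $\max_{\sigma'}4\alpha W(\omega,\sigma')<x$. Every state that is not good has a larger maximum and is not selected. ∎

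*Proof of Theorem 1(a) and (b).* By Lemma 3, the list contains an accurate state except with probability $d^{-r}\le\delta/2$. Its size satisfies
$$\ln|\mathcal N|\le L\Lambda+\ln r\le L\Lambda+1.45\ln(2/\delta),$$
where we used $\ln r\le r-1$. Our choice of $M$ then makes the failure probability in Lemma 4 at most $\delta/2$. The number of examples used is
$$2rT+M\le\frac1{\gamma^2\varepsilon}\left(960\ln d+1+1598\,\frac{n\Lambda}{\gamma^2}+1137\ln\frac2\delta\right).$$
Since $\Lambda/\gamma^2\ge16$, we have $960\ln d+1\le42n\Lambda/\gamma^2$. Thus $K=1700$ suffices. ∎

## Appendix B: The lower bound on $m$

We prove Theorem 1(c). Its hypotheses imply $n\ge27$. Set
$$\nu=\lfloor n/3\rfloor,\qquad k_0=\left\lfloor\frac1{75\gamma^2}\right\rfloor,\qquad k=\nu k_0,\qquad q=\min\left\{\left\lfloor\frac1{4\varepsilon}\right\rfloor,\ \lceil2^{n/12}\rceil\right\}.$$
Then $q\ge4$ and $k\ge\max\{9,\ n/(600\gamma^2)\}$. Since $\gamma^{-2}\le2^{n/4}$, we also have $k_0q\le2^\nu$.

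For each $i\in[\nu]$, choose $k_0$ disjoint blocks of $q$ operators $P_{ij}$ from Lemma 1, leaving unused qubits in $|0\rangle$. This gives $k$ blocks. Let $\mathcal D$ assign probability $4\varepsilon/k$ to each of the $kq$ measurements $(I+P_{ij})/2$, and the remaining probability to $E=I$.

A word $w\in[q]^k$ marks one measurement in each block. Since $k_0(5\gamma)^2\le1/3$, Lemma 1 gives a pure state $\rho_w$ whose acceptance probability is $1/2+5\gamma/2$ on the marked measurements and exactly $1/2$ on the unmarked ones.

Let $P$ be the joint law of a uniformly random $w$ and $m$ examples from $\rho_w$. Define $Q$ in the same way, but with all $kq$ measurements returning fair bits. The marked measurements have total probability $4\varepsilon$, so
$$D(P\|Q)\le m\cdot4\varepsilon\cdot25\gamma^2=100m\gamma^2\varepsilon .$$

Decode a word $\hat w$ from the learner's hypothesis by taking the largest prediction in each block. A good hypothesis errs by more than $\gamma$ on at most $k/4$ of the $kq$ measurements, and every block without such an error is decoded correctly. Let $A$ be the event that $\hat w$ and $w$ agree in at least $3k/4$ places. Then $P(A)\ge7/8$. Under $Q$ the two words are independent, so $Q(A)\le2^kq^{-3k/4}\le q^{-k/4}$. Eq. (4) gives
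$$100m\gamma^2\varepsilon\ge\tfrac7{32}k\ln q-\ln2\ge\tfrac17k\ln q,$$
where we used $k\ln q\ge18\ln2$.

For $\varepsilon\le1/16$ we have $\lfloor1/(4\varepsilon)\rfloor\ge1/(5\varepsilon)\ge\varepsilon^{-1/3}$ and $\ln(90/\varepsilon)\le3\ln(1/\varepsilon)$. It follows that $\ln q\ge\Lambda/210$, and so
$$m=\Omega\left(\frac{n\Lambda}{\gamma^4\varepsilon}\right). \tag{8}$$

For the dependence on $\delta$, give probability $2\varepsilon$ to $(I+Z_1)/2$, where $Z_1$ acts on the first qubit, and the rest to $I$. Take two pure states with acceptance probabilities $1/2+5\gamma/2$ and $1/2$. No hypothesis is good for both, and the relative entropy between their samples is at most $50m\gamma^2\varepsilon$. The second inequality in Eq. (4) gives $2\delta\ge\frac12e^{-50m\gamma^2\varepsilon}$. For $\delta\le1/8$ this implies
$$m\ge\frac{\ln(2/\delta)}{200\gamma^2\varepsilon}. \tag{9}$$
Averaging Eqs. (8) and (9) proves the claim. ∎

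## Appendix C: The least-squares learner

We prove Theorem 2 with $c=10^{-9}$. Let $\nu=\lfloor(n-1)/3\rfloor\ge n/4$. Use one control qubit and the $3\nu$ qubits of Lemma 1, ignoring any others. Let $\rho$ be any state whose control qubit is $|0\rangle$, and define
$$E_*=2\gamma\,|1\rangle\langle1|\otimes I,\qquad E_{ij}=\tfrac12\big(I+|1\rangle\langle1|\otimes P_{ij}\big).$$
The distribution $\mathcal D$ gives probability $2\varepsilon$ to $E_*$ and spreads the rest uniformly over the $E_{ij}$.

On $\rho$, the outcome of $E_*$ is always $0$. If a hypothesis gives weight $t$ to the control value $1$, it predicts $2\gamma t$ for $E_*$. A good hypothesis therefore has $t\le1/2$.

Let $m_*$ count the occurrences of $E_*$ in the sample, and let $m_i$ count the measurements $E_{ij}$ with first index $i$. Each of the following events fails with probability at most $1/8$:

- $m_*\le16\varepsilon m$, by Markov's inequality.
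- $\sum_im_i^2\le8m(1+m/\nu)$, by Markov's inequality.
- No $E_{ij}$ occurs twice, because $\binom m2/(\nu2^\nu)\le1/(2\nu)$.

Assume all three. Then $\sum_im_i\ge m/2$, and Hölder's inequality gives
$$\sum_i\sqrt{m_i}\ge\frac{(\sum_im_i)^{3/2}}{(\sum_im_i^2)^{1/2}}\ge\frac m{8\sqrt{1+m/\nu}} .$$
For an example $s$ with measurement $E_{ij}$, put $\xi_s=2b_s-1$ and $y_s=\xi_s/\sqrt{3m_i}$. By Lemma 1, some state $\tau$ has expectation $y_s$ on each of the corresponding Pauli operators.

Take any $\sigma$ with $t\le1/2$. Dephasing the control qubit changes no prediction, so we may write $\sigma=(1-t)|0\rangle\langle0|\otimes\sigma_0+t|1\rangle\langle1|\otimes\sigma_1$. Compare it with the state
$$\sigma'=(\tfrac12-t)|0\rangle\langle0|\otimes\sigma_0+|1\rangle\langle1|\otimes(t\sigma_1+\tfrac12\tau).$$
Write the prediction of $\sigma$ on example $s$ as $(1+v_s)/2$, so that $|v_s|\le t\le1/2$. Passing to $\sigma'$ replaces $v_s$ by $v_s+y_s/2$ and $t$ by $t+1/2$. Since $y_s(v_s-\xi_s)\le-|y_s|/2$,
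$$\begin{aligned}4\big(f(\sigma')-f(\sigma)\big)&=\sum_s\Big(y_s(v_s-\xi_s)+\tfrac14y_s^2\Big)+16\gamma^2m_*\big(t+\tfrac14\big)\\&\le-\tfrac14\sum_s|y_s|+12\gamma^2m_*\\&\le-\frac m{56\sqrt{1+m/\nu}}+192\gamma^2\varepsilon m .\end{aligned}$$
This is negative, because $\gamma^4\varepsilon^2(1+m/\nu)\le c^2+4c<(56\cdot192)^{-2}$. So every minimiser has $t>1/2$, and none is good. ∎

## Appendix D: Polynomial-time learners

We prove Theorem 3. Suppose that such a learner exists and uses $m$ examples. Let $n\to\infty$ through multiples of $5$, and set
$$\varepsilon=d^{-1/5},\qquad k_1=\lceil\varepsilon^{-1+\eta/2}\rceil,\qquad N_1=\frac{k_1}{4\varepsilon},\qquad k_2=\varepsilon^{-2}+1,\qquad N_2=d+1 .$$
These parameters satisfy the hypotheses of the conjecture. We construct a distinguisher.

A *trial* uses one column $j$ and a set of $m+n^2/\varepsilon$ rows. Each row is read as an example: $b$ is its entry in column $j$, and $E$ is the diagonal matrix formed by its other $d$ entries. Run the learner on the first $m$ rows to obtain $\sigma$, and reject if it returns nothing within its time bound. Among the remaining rows, select those with $F_\sigma(E)>3/4$. The trial accepts if at most $6n^2$ rows are selected and the sum of $2b-1$ over them is at least $2n^2$.

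The distinguisher fixes $n$ disjoint sets of rows, runs a trial for each set and each column, and answers "planted" if any trial accepts. It reads $o(N_1)$ rows and runs in polynomial time.

If the matrix is uniformly random, the bits $b$ of the selected rows are independent and fair. By Hoeffding's inequality a trial accepts with probability at most $e^{-n^2/3}$. The error probability is at most $nN_2e^{-n^2/3}=o(1)$.

Now suppose that a submatrix is planted. Drawing $o(N_1)$ balls from a two-colour urn of $N_1$ balls, with or without replacement, gives laws at total variation distance $o(1)$ [21]. We may therefore treat the rows that are read as planted independently, each with probability $4\varepsilon$.

Condition on the planted columns. Let $j$ be one of them, and let $S$ be the set of the other $\varepsilon^{-2}$. Take $\rho$ to be the uniform mixture of the basis states in $S$, and $\mathcal D$ to be the law of $E$. On a planted row, $b=F_\rho(E)=1$. On any other row $b$ is an independent fair bit, whereas a true example would have mean $F_\rho(E)$, which is an average of $|S|$ fair bits. The relative entropy of a true example with respect to a row is thus at most $1/|S|=\varepsilon^2$. Since $m\varepsilon^2\to0$, Pinsker's inequality shows that $\sigma$ is good with probability at least $7/8-o(1)$.

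Fix a good $\sigma$. A test row is both planted and selected with probability at least $3\varepsilon$. An unplanted row has $F_\rho(E)>0.65$ with probability at most $e^{-0.045|S|}$, so a test row is selected with probability at most $5\varepsilon+e^{-0.045|S|}$. Unplanted rows contribute mean zero to the sum of $2b-1$.

The sum therefore has mean at least $3n^2$, and the number of selected rows has mean at most $5n^2+o(1)$. Both have variance $O(n^2)$, so by Chebyshev's inequality the trial accepts with probability $1-o(1)$. For large $n$, each of the $n$ independent trials on column $j$ thus accepts with probability at least $1/2$. The distinguisher errs with probability $o(1)$, contradicting the conjecture. ∎
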